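\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Oscillations of the parallel area of lattice self-similar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the area of the $t$-neighbourhood of a planar self-similar set that satisfies the
open set condition. Lapidus conjectured that in the lattice case the rescaled area oscillates as
$t\downarrow0$, so that the set is not Minkowski measurable. We obtain two results:
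(1) The conjecture holds whenever the boundary of the convex hull contains no segment of the set
and the inradii of the holes are not dense modulo the lattice.
(2) It holds for all self-similar arcs in the plane, so an arc other than a segment is Minkowski
measurable if and only if it is non-lattice.
The rotations are arbitrary, and no finite type condition is needed. We do not settle the
conjecture for all planar sets.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $S_1,\dots,S_N$, $N\geq2$, be contracting similarities of $\R^2$ with ratios
$r_1,\dots,r_N$, and let $F=\bigcup_iS_iF$ be their attractor. We always assume the \emph{open
set condition}: there is a non-empty bounded open set $O$ whose images $S_iO$ are disjoint
subsets of $O$. The dimension $D$ of $F$ then solves $\sum_ir_i^D=1$ \cite{Hutchinson}. Put
\begin{equation}
d(y)=\dist(y,F),\qquad F_t=\{d\leq t\},\qquad V(t)=|F_t|,
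\end{equation}
where $|\cdot|$ denotes area. The set $F$ is \emph{Minkowski measurable} when $t^{D-2}V(t)$ has
a limit in $(0,\infty)$ as $t\downarrow0$. It is \emph{lattice} when
\begin{equation}
r_i=\rho^{k_i},\qquad i=1,\dots,N,
\end{equation}
for some $\rho\in(0,1)$ and positive integers $k_i$, which we take to have greatest common
divisor $1$.

In connection with the Weyl--Berry problem for drums with fractal boundary, Lapidus
\cite{Lapidus} conjectured that a self-similar set of non-integer dimension is Minkowski
measurable precisely when it is non-lattice. Gatzouras \cite{Gatzouras} proved by renewal theory
that non-lattice sets are measurable, in any ambient dimension. For lattice sets, renewal theory
shows that the rescaled volume is asymptotic to a periodic function of $\log t$. The difficulty
is to prove that this function is not constant.

On the line, the work in \cite{LP,Falconer,LvF} was completed by Kombrink and Winter \cite{KW}.
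In higher dimensions, the most general result known to us is due to Kombrink, Pearse and Winter
\cite{KPW}. It assumes that the parallel volume inside the generator of an associated tiling is
piecewise polynomial. This suits sets with polygonal gaps. For a fractal curve, on the other
hand, the parallel sets are typically bounded by infinitely many circular arcs, whose overlaps
give non-polynomial terms. See \cite{LapidusPearse} for a tube formula for the von Koch curve.

Our purpose is to settle the conjecture for self-similar arcs in the plane, and for a larger
class of sets that contains them. As in \cite{KPW,KW}, we compare the regularity of $V$ with that
of a power function, but we never compute $V$. We follow the corners of the level curves of $d$
and count them with the renewal theorem. Measurability turns out to forbid that corners merge
during a whole interval of levels. The contribution of corners that do not merge is explicit,
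and it cannot add up to a power function.

The results are stated in Sec.~\ref{sec:res}. Secs.~\ref{sec:ren}--\ref{sec:prop} contain the
tools, and Secs.~\ref{sec:crit}--\ref{sec:corner} contain the proof. Standard facts about
distance functions, labelled (D1)--(D5), are collected in Appendix~\ref{app:dist}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two theorems}
\label{sec:res}

A \emph{hole} of $F$ is a bounded component of $\R^2\setminus F$. Its \emph{inradius} is the
maximum of $d$ on it. We use two assumptions:
\begin{itemize}
\item[(A)] The boundary of $\conv F$ contains no non-degenerate line segment that lies in $F$.
\item[(B)] The set $\mathcal I=\{\rho^kr\colon\,k\in\Z,\ r\text{ the inradius of a hole of }F\}$
is not dense in $(0,\infty)$.
\end{itemize}

\begin{theorem}
\label{thm:gen}
Let $F\subset\R^2$ be a lattice self-similar set with the open set condition and $D<2$. If
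{\rm (A)} and {\rm (B)} hold, then $F$ is not Minkowski measurable.
\end{theorem}

\begin{theorem}
\label{thm:arc}
Let $F\subset\R^2$ be a self-similar set with the open set condition. Suppose that $F$ is
homeomorphic to $[0,1]$ and is not a line segment. Then $F$ is Minkowski measurable if and only
if it is non-lattice.
\end{theorem}

\begin{proof}
The non-lattice case is the theorem of Gatzouras \cite{Gatzouras}. In the lattice case we apply
Theorem~\ref{thm:gen}. We have $D<2$, because $D=2$ and the open set condition force $F$ to have
interior points \cite{Schief}. An arc does not separate the plane, so $\mathcal I$ is empty. A
segment in $F$ would be a subarc. It would therefore have non-empty interior relative to $F$, and
would contain a similar copy of $F$. Then $F$ itself would be a segment. Hence (A) holds.
\end{proof}

\begin{remark}
{\rm Theorem~\ref{thm:arc} applies, for instance, to the von Koch curves built from four maps
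with any common ratio in $(\tfrac14,\tfrac12)$, whether or not their angle is a rational
multiple of $\pi$. Assumption (B) holds for every set with connected complement, such as a
dendrite. It also holds when there are finitely many holes up to similarities with ratio in
$\rho^\Z$. Assumption (A) allows $F$ to contain segments away from the boundary of its convex
hull.}
\end{remark}

We end this section with notation. For $y\notin F$, let $\Pi(y)$ be the set of nearest points of
$y$ in $F$, and for $p\in\Pi(y)$ put $u_p=(y-p)/d(y)$.
\begin{itemize}
\item[(1)] The point $y$ is \emph{critical} when $y\in\conv\Pi(y)$, and \emph{regular} otherwise
(see \cite{Fu}).
\item[(2)] For regular $y$, the shortest arc of the circle $\partial B(y,d(y))$ that contains
$\Pi(y)$ has opening angle $2\varphi(y)\in[0,\pi)$. We call $y$ a \emph{corner} when
$\varphi(y)>0$. The components of the complement of $\Pi(y)$ in this arc are the \emph{gaps} of
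$y$. In sums over points, critical points are given the value $0$.
\item[(3)] If $\Pi(y)=\{p\}$, then the \emph{reach} of $y$ is
$R(y)=\sup\{s\colon\,d(p+su_p)=s\}$. Otherwise $R(y)=d(y)$. Thus $R(y)$ is the level at which the
normal ray through $y$ ends.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Renewal structure}
\label{sec:ren}

In this section we count the copies of a local configuration. Localising such counts inside an
open set is a standard device \cite{Lalley,Gatzouras,KPW}.

By Schief's theorem \cite{Schief}, we may assume that $O\cap F\neq\emptyset$. We scale so that
$\diam O\leq1$, and recall that $F\subset\overline O$. For a word $w=w_1\cdots w_n$, write
$S_w=S_{w_1}\circ\cdots\circ S_{w_n}$, with ratio $r_w$. For $K\geq1$ define the open sets
\begin{equation}
U_K=\{y\notin F\colon\,\overline B(y,Kd(y))\subset O\},\qquad U=U_1.
\end{equation}
The open set condition gives $F\cap S_wO=S_w(F\cap O)$. Hence $S_wU_K\subset U_K$ and
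\begin{equation}
\label{eq:cov}
d(S_wy)=r_wd(y),\qquad \Pi(S_wy)=S_w\Pi(y),\qquad y\in U.
\end{equation}
By the triangle inequality,
\begin{equation}
\label{eq:near}
y\in U_K,\quad z\notin F,\quad |z-y|\leq\tfrac12(K-1)d(y)\quad\Longrightarrow\quad z\in U.
\end{equation}

The numbers $a_k=\rho^{kD}\#\{w\colon r_w=\rho^k\}$ have generating function
\begin{equation}
\sum_{k\geq0}a_kx^k=\frac{1}{1-\sum_ir_i^Dx^{k_i}}.
\end{equation}
They form an aperiodic renewal sequence, so $a_k\leq1$ and
$a_k\to a_\infty=(\sum_ik_ir_i^D)^{-1}>0$ \cite[Chapter XIII]{Feller}.

Call $y\in U$ \emph{primitive} when $y\notin\bigcup_iS_iU$. Since $d\leq1$ on $U$, every point of
$U$ can be written uniquely as $S_wy$ with $y$ primitive. Call $\psi\colon U\to[0,\infty]$
\emph{invariant} when $\psi\circ S_i=\psi$ for all $i$. For such $\psi$ and $t>0$ put
\begin{equation}
\av{\psi}_t=a_\infty\sum_{j\in\Z}\rho^{jD}\sum_{y\text{ primitive},\ d(y)=\rho^jt}\psi(y).
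\end{equation}

\begin{lemma}
\label{lem:ren}
Let $D<2$, $K\geq1$ and $t>0$.
\begin{itemize}
\item[(a)] $|F_\varepsilon\setminus U_K|=o(\varepsilon^{2-D})$ as $\varepsilon\downarrow0$.
\item[(b)] Every $y\in U$ has a copy $S_wy$ in $U_K$, and for invariant $\psi$,
\begin{equation}
\label{eq:ren}
\lim_{k\to\infty}\rho^{kD}\sum_{y\in U_K,\ d(y)=\rho^kt}\psi(y)=\av{\psi}_t.
\end{equation}
\item[(c)] Let $y_1,\dots,y_n$ be distinct primitive points with $d(y_i)=\rho^{j_i}t$. There is
an $\eta>0$ such that, for every $k$, the discs $S_wB(y_i,\eta)$ with $1\leq i\leq n$ and
$r_w=\rho^{k-j_i}$ are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be the law of the point of $F$ whose address has i.i.d.\ letters with probabilities
$r_i^D$. Some word $v$ has $S_vF\subset O$, and almost every address contains $v$. So
$\mu(O)=1$. Call $w$ \emph{deep} when $\dist(S_wF,\R^2\setminus O)>(K+1)r_w$. In any prefix-free
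family of words with $r_w\leq\varepsilon$, we have
\begin{equation}
\label{eq:deep}
\sum_{w\text{ not deep}}r_w^D\leq\mu\{x\colon\dist(x,\R^2\setminus O)\leq(K+2)\varepsilon\}=o(1),
\qquad\varepsilon\downarrow0.
\end{equation}

(a) Cover $F$ by the pieces $S_wF$ of a prefix-free family with
$\varepsilon\leq r_w<\varepsilon/\min_ir_i$. The $\varepsilon$-neighbourhood of each piece has
area $O(\varepsilon^2)$, and it lies in $U_K\cup F$ when $w$ is deep. Now use \eqref{eq:deep} and
$|F|=0$.

(b) If $y\in U$ and $w$ is deep, then $S_wy\in U_K$. By \eqref{eq:deep}, the copies of a
primitive $y$ with $d(y)=\rho^jt$ contribute $\rho^{jD}\psi(y)(a_{k-j}-o(1))$ to the normalised
sum in \eqref{eq:ren}, and never more than $\rho^{jD}\psi(y)$. Apply dominated convergence when
$\av\psi_t<\infty$, and Fatou's lemma otherwise.

(c) Take $\eta$ so small that the discs $B_i=B(y_i,\eta)$ lie in $O$. If $S_wB_i$ meets $S_vB_l$,
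then one word is a prefix of the other, say $v=wx$. Hence $B_i$ meets $S_xB_l$, where
$r_x=\rho^{j_i-j_l}$. There are finitely many such triples $(i,l,x)$, and $y_i\neq S_xy_l$ unless
$i=l$ and $x$ is empty. It remains to decrease $\eta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two properties of the distance function}
\label{sec:prop}

From now on we assume $D<2$ and (A). We show that area scales quadratically along normal rays,
and that $d$ cannot stay almost constant on its way uphill. Both properties come from a blow-up
argument, of a kind that goes back to \cite{Mattila}. A \emph{zoom} is a local Hausdorff limit of
sets $g_nF$, where the $g_n$ are similarities with ratio at least $1$.

\begin{lemma}
\label{lem:zoom}
If a zoom $Z$ lies in a closed half-plane with boundary line $L$, then $Z\cap L$ has length zero.
\end{lemma}

\begin{proof}
Suppose not, and blow up $Z$ at a density point of $Z\cap L$. By a diagonal argument, we obtain a
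zoom $Z'=\lim g_nF$ that lies in a half-plane and contains its boundary line. Cut $g_nF$ into
pieces $g_nS_wF$ with diameter of order $1$. By the open set condition, only boundedly many
pieces meet a given disc \cite{Hutchinson}. Passing to a subsequence, we see that a unit segment
of the boundary line is covered by finitely many similar copies of $F$, all contained in $Z'$.
These copies are closed, so one of them contains a subsegment. That copy lies in the half-plane,
which contradicts (A).
\end{proof}

\subsection{Scaling along rays}

Define the \emph{pocket area} between two levels by
\begin{equation}
P(s,t)=|\{y\colon\,d(y)>s,\ R(y)<t\}|,\qquad 0<s<t.
\end{equation}
The following theorem combines Lemma~\ref{lem:zoom} with familiar ideas: the monotonicity of
$V'(t)/t$ \cite{Stacho}, the decomposition of $V$ by reach \cite{HLW}, and the differentiation of
volume asymptotics \cite{RW}.

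\begin{theorem}
\label{thm:pocket}
If $F$ is Minkowski measurable, then the limit
\begin{equation}
P_*(s,t)=\lim_{k\to\infty}\rho^{k(D-2)}P(\rho^ks,\rho^kt)
\end{equation}
exists for all $0<s<t$, and there is a $\kappa\in(0,\infty)$ such that
\begin{equation}
\label{eq:pocket}
\lim_{s,s'\to t,\ s<s'}\frac{P_*(s,s')}{(s'-s)^2}=\kappa t^{-D}\qquad\forall\,t>0.
\end{equation}
\end{theorem}

\begin{proof}
By (D5), for almost every $y\notin F$ we have $\Pi(y)=\{p\}$ and
$\Pi(y+v)\subset p+Mv+o(|v|)$ for some matrix $M$. If $M\neq0$, then a zoom at $p$ contains a line
through the origin. This zoom lies in the half-plane $\{x\colon x\cdot u_p\leq0\}$, because
$B(y,d(y))$ misses $F$. The line must be the boundary of the half-plane, contrary to
Lemma~\ref{lem:zoom}. Hence $M=0$ almost everywhere.

For $\lambda>1$, consider the map $\Lambda y=p+\lambda(y-p)$ on $\{y\notin F\colon R(y)\geq\lambda
d(y)\}$. Since $p\in\Pi(\Lambda y)$, (D1) gives
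$(y-y')\cdot(\Lambda y-\Lambda y')\geq|\Lambda y-\Lambda y'|^2/\lambda$. So $\Lambda$ is
Lipschitz. Its derivative is $\lambda$ times the identity almost everywhere. Every $z\notin F$
has exactly $\#\Pi(z)$ preimages, and this number is $1$ almost everywhere. By the area formula,
$\Lambda$ multiplies areas by $\lambda^2$.

Take $\lambda=t/s$. Then $\Lambda$ maps $\{0<d\leq s,\,R\geq t\}$ onto
$\{0<d\leq t,\,R\geq t\}$. Consequently,
\begin{equation}
|\{0<d\leq s,\,R\geq t\}|=\tfrac12s^2A(t),\qquad s\leq t,
\end{equation}
for some function $A$. Moreover, the preimage of $\{s<d\leq t\}$ lies in
$\{s^2/t<d\leq s,\,R\geq s\}$. It follows that
\begin{equation}
\label{eq:sandwich}
\tfrac12(t^2-s^2)A(t)\leq V(t)-V(s)\leq\tfrac12(t^2-s^2)A(s)
\end{equation}
and
\begin{equation}
P(s,t)=V(t)-V(s)-\tfrac12(t^2-s^2)A(t).
\end{equation}
Suppose that $V(t)\sim\mathcal Mt^{2-D}$. In \eqref{eq:sandwich}, let $t\downarrow0$ with $s/t$
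fixed, and then let $s/t\uparrow1$. This gives $A(t)\sim(2-D)\mathcal Mt^{-D}$. Hence
\begin{equation}
P_*(s,t)=(2-D)\mathcal M\int_s^t\sigma(\sigma^{-D}-t^{-D})\,\dd\sigma,
\end{equation}
and \eqref{eq:pocket} holds with $\kappa=\tfrac12D(2-D)\mathcal M$.
\end{proof}

\subsection{Quadratic ascent}

\begin{theorem}
\label{thm:ascent}
There is a $c\in(0,1)$ with the following property. Let $0<d(z)\leq1$ and $0<\ell\leq c\,d(z)$.
Then the component of $z$ in $\{d\geq d(z)\}\cap\overline B(z,\ell)$ contains a critical point, or
a point $y$ with $d(y)^2\geq d(z)^2+c\ell^2$.
\end{theorem}

\begin{proof}
Suppose that for every $n\geq2$ the claim fails with $c=1/n$, for some $z=z_n$ and
$\ell=\ell_n$. Error terms refer to $n\to\infty$. Note that $\ell/d(z)\to0$.

We first find many points that are almost critical. For $r\leq\ell$, let $H(r)$ be the maximum of
$d^2$ on the component of $z$ in $\{d\geq d(z)\}\cap\overline B(z,r)$, attained at $y_r$. The point
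$y_r$ is regular. Hence $|y_r-z|=r$, since otherwise we could move uphill by (D3). Write the two
ends of the arc spanned by $\Pi(y_r)$ as $p_r^\pm=q_r\pm e_r$. Moving from $y_r$ in the direction
of $y_r-q_r$ and using (D3), we get $H'(r)\geq2|y_r-q_r|$ wherever $H$ is differentiable. The
function $H$ is non-decreasing and $H(\ell)-H(0)\leq\ell^2/n$. Therefore
\begin{equation}
\label{eq:almost}
|y_r-q_r|\leq\ell/n
\end{equation}
for all $r$ in a set $G\subset(0,\ell)$ of length at least $\ell/2$. Since
$|e_r|^2=d(y_r)^2-|y_r-q_r|^2$, we have $|e_r|=d(z)+o(\ell)$, uniformly on $G$.

Next, take distinct $r,r'\in G$, and let $v$ be the unit vector along $y_r-y_{r'}$. Applying (D1)
to the four pairs $p_r^\pm,p_{r'}^\pm$, we find
\begin{equation}
\label{eq:chords}
|e_r\cdot v|+|e_{r'}\cdot v|\leq|q_r-q_{r'}|\leq|y_r-y_{r'}|+o(\ell).
\end{equation}
The right-hand side is $O(\ell)$. So the components of $e_r$ and $e_{r'}$ orthogonal to $v$ both
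have length $d(z)+o(\ell)$. Fix $r_0\in G$, and label the ends so that every $e_r$ is close to
$e_{r_0}$ rather than to $-e_{r_0}$. Then $|e_r-e_{r'}|\leq|y_r-y_{r'}|+o(\ell)$, and hence
\begin{equation}
\label{eq:lip}
|p_r^\pm-p_{r'}^\pm|\leq2|y_r-y_{r'}|+o(\ell),\qquad p_r^++p_r^-=2y_r+o(\ell).
\end{equation}
Rotate so that $e_{r_0}$ is vertical. By \eqref{eq:chords}, the vertical component of
$y_r-y_{r_0}$ is $O(\ell^2/d(z))=o(\ell)$. The vertical component of $e_r-e_{r_0}$ is $o(\ell)$ as
well, because the two vectors are at distance $O(\ell)$ and their lengths differ by $o(\ell)$.

Now take a subsequential Hausdorff limit of the closures of the sets
\begin{equation}
\big\{\ell^{-1}(y_r-y_{r_0},\,p_r^+-p_{r_0}^+,\,p_r^--p_{r_0}^-)\colon\,r\in G\big\}.
\end{equation}
By \eqref{eq:lip}, the limit is $\{(x,f^+(x),f^-(x))\colon x\in Y\}$, where $Y$ is a compact subset
of the horizontal axis and $f^\pm$ are Lipschitz maps into this axis with
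\begin{equation}
\label{eq:sum}
f^+(x)+f^-(x)=2x.
\end{equation}
The set $Y$ has positive length. Indeed, the distances from the limit of $(z-y_{r_0})/\ell$ to the
points of $Y$ form a Hausdorff limit of the sets $\overline G/\ell$, which has length at least
$\tfrac12$.

Finally, $f^\pm(Y)$ lies in a zoom $\lim\,(F-p_{r_0}^\pm)/\ell$. This zoom lies on one side of the
horizontal axis, because $B(y_{r_0},d(y_{r_0}))$ misses $F$. By Lemma~\ref{lem:zoom}, both images
$f^\pm(Y)$ have length zero. So both maps have derivative zero almost everywhere on $Y$, which
contradicts \eqref{eq:sum}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical points}
\label{sec:crit}

\emph{In this section and the next, we suppose that $F$ is Minkowski measurable}, and we work
towards a contradiction. We begin by showing that the critical values in $U$ all come from holes.
Call a critical point $y$ a \emph{neck} when it belongs to a connected subset of
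$\{d\geq d(y)\}$ that has more than one point.

\begin{lemma}
\label{lem:neck}
There is no neck in $U$.
\end{lemma}

\begin{proof}
Let $y\in U$ be a neck, with connected set $\Gamma$, and put $s=d(y)$. For small $\delta$, let
$E\subset U$ be the open $\delta$-neighbourhood of $\Gamma\cap B(y,\sqrt\delta)$. Since $\Gamma$
meets every small circle around $y$, we have $|E|\geq c_1\delta^{3/2}$ for an absolute constant
$c_1>0$. Clearly $d>s-\delta$ on $E$. By (D1),
\begin{equation}
d^2\leq s^2+4\delta<(s+3\delta/s)^2\qquad\text{on }B(y,2\sqrt\delta).
\end{equation}
A ray through a point of $E$ that reached level $s+3\delta/s$ would do so within distance
$O(\delta)$ of that point, hence inside this disc. Thus $R<s+3\delta/s$ on $E$.

By \eqref{eq:cov}, the same bounds, multiplied by $\rho^k$, hold on the disjoint sets $S_wE$ with
$r_w=\rho^k$. Letting $k\to\infty$, we get
\begin{equation}
P_*(s-\delta,s+3\delta/s)\geq a_\infty c_1\delta^{3/2}.
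\end{equation}
But the left-hand side is $O(\delta^2)$ by \eqref{eq:pocket}.
\end{proof}

\begin{theorem}
\label{thm:crit}
Every critical point $y_0\in U$ satisfies $d(y_0)\in\mathcal I$.
\end{theorem}

\begin{proof}
We start with a claim. There is a constant $K_0$ such that every compact component $C\subset U$
of a set $\{d\geq s\}$, $s>0$, contains exactly one critical point $y$, this point maximises $d$
on $C$, and
\begin{equation}
\label{eq:claim}
C\subset\overline B(y,K_0d(y)).
\end{equation}

A maximiser of $d$ on $C$ is critical by (D3). Suppose that $C$ contains two critical points
$y,y'$. By compactness, there is a largest $\sigma\geq s$ such that they lie in a common
component $C'$ of $\{d\geq\sigma\}$. By Lemma~\ref{lem:neck}, all points of $C'$ with $d=\sigma$
are regular. In particular, $d(y),d(y')>\sigma$. By (D3), $y$ and $y'$ lie in the same component of
the open set $\{d>\sigma\}$. A path between them in this set contradicts the choice of $\sigma$.

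To get \eqref{eq:claim}, apply Theorem~\ref{thm:ascent} to $z\in C$ with $\ell=c\,d(z)$. Within
distance $c\,d(z)$ of $z$ we find either $y$, or a point of $C$ at which $d^2$ is larger by a
factor of at least $1+c^3$. Since $d\leq d(y)$ on $C$, iteration leads to $y$ in finitely many
steps. The step lengths are dominated by a geometric series, and this proves the claim.

By Lemma~\ref{lem:ren}(b), we may replace $y_0$ by a copy in $U_K$, with $K=2K_0+3$. Put
$t_0=d(y_0)$. By \eqref{eq:near},
\begin{equation}
\label{eq:ball}
\overline B(y_0,(K_0+1)t_0)\setminus F\subset U.
\end{equation}
Let $C_s$ be the component of $y_0$ in $\{d\geq s\}$, and consider the interval
\begin{equation}
I=\{s\in(0,t_0]\colon\,C_s\subset\overline B(y_0,K_0t_0)\}.
\end{equation}
We have $t_0\in I$, since $y_0$ is not a neck. If $s\in I$, then the compact component $C_s$ has
arbitrarily small neighbourhoods on whose boundary $d<s$. Hence $C_{s'}$ lies in the disc in
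\eqref{eq:ball} for $s'$ slightly below $s$, and the claim gives $s'\in I$. So $I=(s_*,t_0]$ for
some $s_*\geq0$.

The union $W=\bigcup_{s\in I}C_s$ is the component of $y_0$ in $\{d>s_*\}$. If $s_*>0$, then all
points of $\partial W$ are regular by Lemma~\ref{lem:neck}. In that case (D3) gives
$C_{s_*}=\overline W$, so that $s_*\in I$, which is false. Hence $s_*=0$, and $W$ is a hole with
inradius $t_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Corners}
\label{sec:corner}

We next express the pocket area in terms of corners. The weight $\tan\varphi$ of a corner is
classical in the theory of parallel curves \cite{Hartman}. What needs care here is that there may
be infinitely many primitive corners, with $\varphi$ arbitrarily close to $\pi/2$.

\begin{lemma}
\label{lem:lower}
$\av{\tan\varphi}_t\leq\kappa t^{-D}$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $y\in U$ be a corner. Choose coordinates in which its two extreme normals are
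$u_\pm=(\pm\sin\varphi,\cos\varphi)$. Put $m(v)=\min_\pm u_\pm\cdot v=v_2\cos\varphi-|v_1|\sin\varphi$
and
\begin{equation}
Q=\big\{v\colon\,v_1\neq0,\ m(v)>0,\ m(v)+|v_1|/\sin\varphi<1\big\}.
\end{equation}
Integrating in the variables $(v_1,m)$, we get $|Q|=\tan\varphi$.

Fix $v\in Q$. Among all normals at $y$, the product $u\cdot v$ has a unique minimiser $u$, which is
one of $u_\pm$. By (D2), as $\delta\downarrow0$ we have $d(y+\delta v)=d(y)+\delta m(v)+o(\delta)$,
and the normals at $y+\delta v$ tend to $u$. Extend the segment from a nearest point to
$y+\delta v$ until it has length $d(y)+\delta$. Its endpoint is then $y+\delta v'+o(\delta)$, where
$v'=v+(1-m(v))u$. By the definition of $Q$, the coordinates $v_1$ and $v_1'$ have opposite signs, so
$m(v')<u\cdot v'=1$. Hence $d<d(y)+\delta$ at the endpoint. We conclude that
\begin{equation}
\label{eq:kite}
d(y+\delta v)>d(y),\qquad R(y+\delta v)<d(y)+\delta
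\end{equation}
for all small $\delta$. By Fatou's lemma, the points of $y+\delta Q$ that satisfy \eqref{eq:kite}
have area at least $(\tan\varphi-o(1))\delta^2$. For small $\delta$, these inequalities involve
only $d$ and $\Pi$ in a small disc around $y$. By \eqref{eq:cov}, they pass to all copies.

Apply this to finitely many primitive corners $y_i$ with $d(y_i)=\rho^{j_i}t$, using
$\rho^{j_i}\delta$ in place of $\delta$. By Lemma~\ref{lem:ren}(c), the areas of the copies add up,
and so
\begin{equation}
P_*(t,t+\delta)\geq a_\infty\sum_i\rho^{j_iD}\big(\tan\varphi(y_i)-o(1)\big)\delta^2.
\end{equation}
Now use \eqref{eq:pocket}, and take the supremum over all finite families.
\end{proof}

Assumption (B) enters at this point. Choose a non-empty open interval $J\subset(0,\infty)$ that
misses $\mathcal I$. By Theorem~\ref{thm:crit}, all points of the open set
\begin{equation}
U^J=\{y\in U\colon\,d(y)\in\rho^\Z J\}
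\end{equation}
are regular.

\begin{theorem}
\label{thm:corner}
Every point of $U^J$ has at most two nearest points, and
\begin{equation}
\label{eq:exact}
\av{\tan\varphi}_t=\kappa t^{-D}\qquad\forall\,t\in J.
\end{equation}
\end{theorem}

\begin{proof}
Fix $t\in J$ and a small $\delta>0$ with $t-\delta\in J$. Let $z\in U_3$ satisfy
\begin{equation}
d(z)>\rho^k(t-\delta),\qquad R(z)<\rho^kt.
\end{equation}
Apply Theorem~\ref{thm:ascent} with $\ell=\rho^k\sqrt{2t\delta/c}$. If the component in that theorem
stayed below level $\rho^kt$, then by \eqref{eq:near} it would lie in $U^J$, and it would contain
no critical point. Since $d(z)^2+c\ell^2\geq\rho^{2k}t^2$, this is impossible. So a point $y$ of
$\{d\geq\rho^kt\}$ that is nearest to $z$ satisfies $|y-z|\leq\ell$, $d(y)=\rho^kt$ and $y\in U^J$.

The point $y$ maximises $d$ on $\overline B(z,|y-z|)$. By (D4), $z$ lies in the cone with apex $y$
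spanned by $\Pi(y)$. It is not on a segment from $y$ to $\Pi(y)$, because $R(z)<d(y)$. Hence it
lies in the sector of a gap of $y$, of opening angle $\gamma<\pi$, say. Let $p$ be the end of this
gap for which the angle $\alpha$ between $z-y$ and $p-y$ is at most $\gamma/2$, and put
$r=\rho^{-k}|z-y|$. From $|z-p|\geq d(z)$ we get
\begin{equation}
(t-\delta)^2<t^2-2tr\cos\alpha+r^2,\qquad\text{so that}\qquad r\cos\alpha<\delta+\frac{r^2}{2t}.
\end{equation}
Since $r^2\leq2t\delta/c$, this gives $r\cos\alpha\leq c_2\delta$ with $c_2=1+1/c$. Substituting
this bound back, we obtain
\begin{equation}
r\cos\alpha\leq\beta_\delta(\gamma)\,\delta,\qquad
\beta_\delta(\gamma)=\min\Big\{c_2,\ 1+\frac{c_2^2\,\delta}{2t\cos^2(\gamma/2)}\Big\}.
\end{equation}
The part of the sector in which this holds has area
$\rho^{2k}\delta^2\beta_\delta(\gamma)^2\tan(\gamma/2)$.

Sum over $y$ and its gaps, and let $k\to\infty$. The points $z\notin U_3$ are negligible by
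Lemma~\ref{lem:ren}(a), so Lemma~\ref{lem:ren}(b) yields
\begin{equation}
\delta^{-2}P_*(t-\delta,t)\leq
\Big\langle\sum_{\text{gaps}}\beta_\delta(\gamma)^2\tan(\gamma/2)\Big\rangle_t.
\end{equation}
The tangent is strictly superadditive on $(0,\pi/2)$. Therefore
\begin{equation}
\label{eq:super}
\sum_{\text{gaps of }y}\tan(\gamma/2)\leq\tan\varphi(y),
\end{equation}
with strict inequality when $y$ has three or more nearest points. By \eqref{eq:super} and
Lemma~\ref{lem:lower}, dominated convergence applies as $\delta\downarrow0$. Together with
\eqref{eq:pocket}, it gives
\begin{equation}
\kappa t^{-D}\leq\Big\langle\sum_{\text{gaps}}\tan(\gamma/2)\Big\rangle_t
\leq\av{\tan\varphi}_t\leq\kappa t^{-D}.
\end{equation}
This proves \eqref{eq:exact}. It also forces equality in \eqref{eq:super} at every primitive point
with level in $\rho^\Z t$, and hence at all copies of such points.
\end{proof}

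Informally, when two corners merge, the rate at which rays end jumps upwards, and a power
function leaves no room for such a jump. We now show that a corner that cannot merge keeps its
two nearest points.

\begin{lemma}
\label{lem:persist}
Let $y\in U^J$ have $\Pi(y)=\{p,p'\}$ with $p\neq p'$. Then $\Pi=\{p,p'\}$ at all points near $y$
on the perpendicular bisector of $p$ and $p'$.
\end{lemma}

\begin{proof}
Let $d_1$ and $d_2$ be the distances to the parts of $F$ in small closed discs around $p$ and $p'$.
Near $y$ we have $d=\min\{d_1,d_2\}$, and $d_1-d_2$ is strictly increasing in the direction $p'-p$.
So, near $y$, the set $\{d_1=d_2\}$ is a continuous graph $\tau\mapsto y(\tau)$ over an interval of
the bisector, and it lies in $U^J$. By Theorem~\ref{thm:corner}, $y(\tau)$ has exactly one nearest
point $p(\tau)$ close to $p$ and exactly one close to $p'$. Both depend continuously on $\tau$. It
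suffices to prove that $p(\tau)$ is constant, the other case being symmetric.

Otherwise there is a $\tau_0$ at which $p(\tau)$ is not locally constant. Let $u(\tau)$ be the
normal belonging to $p(\tau)$, and put $x=p(\tau)-p(\tau_0)$. The discs $B(y(\tau),d(y(\tau)))$ miss
$F$, so
\begin{equation}
x\cdot u(\tau_0)\leq\frac{|x|^2}{2d(y(\tau_0))},\qquad
-x\cdot u(\tau)\leq\frac{|x|^2}{2d(y(\tau))}.
\end{equation}
Hence $x\cdot u(\tau_0)=o(|x|)$ as $\tau\to\tau_0$. Take the images under $p(\cdot)$ of intervals
shrinking to $\tau_0$, and magnify them around $p(\tau_0)$ to have diameter $1$. Along a
subsequence they converge to a unit segment in the line $u(\tau_0)^\perp$. The corresponding zoom
lies on one side of this line, contrary to Lemma~\ref{lem:zoom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Fix $t_0\in J$ and $\lambda\in(1,2)$ such that $J'=[t_0/\lambda,\lambda t_0]\subset J$. Let
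$y\in U_5$ be a corner with $d(y)=\rho^kt_0$ and $\Pi(y)=\{p,p'\}$, and put
\begin{equation}
h=\tfrac12|p-p'|=\rho^kt_0\sin\varphi(y).
\end{equation}
For $s\geq h$, let $y_s$ be the point at distance $s$ from $p$ and $p'$ that lies on the same side
of the chord as $y$. For $s\in\rho^kJ'\cap[h,\infty)$ we have $|y_s-y|\leq2d(y)$, so
\eqref{eq:near} applies. Within this interval, the set of $s$ with $\Pi(y_s)=\{p,p'\}$ is
non-empty, closed by Theorem~\ref{thm:corner}, and open by Lemma~\ref{lem:persist}. It is therefore
the whole interval. The interval cannot contain $h$, since $y_h$ would be a critical point in
$U^J$. So the corner persists through all levels in $\rho^kJ'$.

At level $\rho^kt_0/x$, where $x\in[1/\lambda,\lambda]$, the value of $\tan\varphi$ at this corner
is
\begin{equation}
\psi_x(y)=\frac{x\sin\varphi(y)}{\sqrt{1-x^2\sin^2\varphi(y)}}
=\sum_{n\geq0}4^{-n}\binom{2n}{n}\big(x\sin\varphi(y)\big)^{2n+1}.
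\end{equation}
The series defines an invariant function on $U$. Distinct corners remain distinct, because at a
given level a corner is determined by its chord and its side. Thus Lemma~\ref{lem:ren}(b) and
\eqref{eq:exact} give
\begin{equation}
\Phi(x):=\av{\psi_x}_{t_0}\leq\av{\tan\varphi}_{t_0/x}=x^D\Phi(1),
\qquad\Phi(1)=\kappa t_0^{-D}\in(0,\infty).
\end{equation}
In particular,
\begin{equation}
\Phi(\lambda)\,\Phi(1/\lambda)\leq\Phi(1)^2.
\end{equation}
On the other hand, $\Phi(x)=\sum_nb_nx^{2n+1}$, and all $b_n$ are positive because $\Phi(1)>0$
guarantees that there is a corner. The Cauchy--Schwarz inequality is therefore strict, and gives
$\Phi(1)^2<\Phi(\lambda)\Phi(1/\lambda)$. This contradiction shows that $F$ is not Minkowski
measurable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

We have proved Lapidus's conjecture for all planar self-similar arcs with the open set condition,
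and more generally under (A) and (B). Two planar cases are not covered. If (A) fails, then corners
can slide along straight sides, and the proofs of Theorems~\ref{thm:pocket} and \ref{thm:ascent} and
of Lemma~\ref{lem:persist} do not apply. If (B) fails, then holes close at a set of levels that is
dense modulo the lattice, and we cannot exclude that their effect cancels that of merging corners.
The argument is two-dimensional and gives no information in higher dimensions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Distance functions}
\label{app:dist}

The following facts hold for every compact set $F$, at points outside $F$. Note that $\Pi$ has a
closed graph.
\begin{itemize}
\item[(D1)] If $p\in\Pi(y)$ and $p'\in\Pi(y')$, then $(p-p')\cdot(y-y')\geq0$. To see this, add
$|y-p|^2\leq|y-p'|^2$ and $|y'-p'|^2\leq|y'-p|^2$. If $y$ is critical, then
$d(z)^2\leq d(y)^2+|z-y|^2$ for all $z$. To see this, average $|z-p|^2$ over points $p\in\Pi(y)$
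with barycentre $y$.

\item[(D2)] As $v\to0$, we have $d(y+v)=d(y)+\min_{p\in\Pi(y)}u_p\cdot v+o(|v|)$. For fixed $v$,
every limit point of $\Pi(y+\delta v)$ as $\delta\downarrow0$ is a minimiser in this formula. Both
statements follow by expanding $|y+v-p|$ to first order, uniformly in $p\in F$.

\item[(D3)] Let $y$ be regular, let $q$ be the midpoint of the two ends of the arc spanned by
$\Pi(y)$, and put $e=(y-q)/|y-q|$. By (D2), the derivative of $d^2$ at $y$ in the direction $e$ is
$2|y-q|$. Moreover, $d$ increases along $e$ at a rate bounded away from zero throughout a
neighbourhood of $y$. So, locally, $\{d>d(y)\}$ is the region above a Lipschitz graph, and
$\{d\geq d(y)\}$ is its closure. Consequently, if $\sigma>0$ and $W$ is a component of
$\{d>\sigma\}$ whose boundary points are all regular, then $\overline W$ is a component of
$\{d\geq\sigma\}$.

\item[(D4)] If a regular point $y\neq z$ maximises $d$ on $\overline B(z,|y-z|)$, then $z-y$ is a
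non-negative combination of the vectors $p-y$, $p\in\Pi(y)$. Indeed, by (D2), no direction has a
positive product with $z-y$ and with all the $u_p$. So $0$ lies in the convex hull of these
vectors, and the coefficient of $z-y$ is positive because $y$ is regular.

\item[(D5)] For almost every $y$, we have $\Pi(y)=\{p\}$, and there is a matrix $M$ with
$\Pi(y+v)\subset p+Mv+o(|v|)$. This is Mignot's theorem \cite{Mignot} that a maximal monotone map
defined on all of $\R^2$ is differentiable almost everywhere. It is applied to the subdifferential
$\conv\Pi$ of the convex function $\tfrac12(|y|^2-d(y)^2)$.
\end{itemize}

\end{document}
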